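\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dual}{Dual}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ul}{\underline}
\newcommand{\tint}{{\textstyle\int}}

\title[Duality by Integration by Parts]{Duality over Beilinson Completion Algebras by Integration by Parts}
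\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

In \cite{Ye2} A.~Yekutieli attached a canonical injective module $\K(A)$ to every \emph{Beilinson completion algebra} (BCA) $A$ over a perfect field $k$. He showed that morphisms of BCAs induce traces between these modules, and that continuous differential operators (DOs) can be dualized. These results are the local input for his construction of the residue complex in \cite{Ye3}.

Here we give a simpler proof of the three main theorems of \cite{Ye2}, in every characteristic and with no added hypotheses. As in the original, the starting point is the theory of topological local fields (TLFs) of \cite{Ye1}. From \cite{Ye2} we need only the notions that occur in the statements.

\subsection{Integration by parts}
Let $A$ be a local BCA, for instance $k(u)((s))[[z]]$. Let $L$ be its residue field and $\omega(L)$ the module of top degree forms. When the last residue field of $L$ is finite over $k$ there is a residue map $\omega(L)\to k$. The dual of a finite type module $M$ is then $\Hom_k^{\cont}(M,k)$, and traces and dual operators are transposes.

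In general this residue map is not defined. The method of \cite{Ye2} is to take one dual for each coefficient field and to glue these duals by a Taylor formula. Every compatibility is then checked by a base change to a larger BCA, over which the residue map to $k$ exists.

We use instead the projection
\[ \tint_L:\omega(L)\to\HH(L):=\omega(L)/\{\text{exact forms}\}, \]
which is always defined. In characteristic $p$, ``exact'' will mean killed by a power of the Cartier operator. Our definition of the dual is
\[ \Dual_AM:=\{\tint_L\circ E\mid E:M\to\omega(L)\text{ a continuous DO}\}
\subset\Hom_k(M,\HH(L)). \]
It involves no choices, so there is nothing to glue, and the dual of a DO $D$ is $\phi\mapsto\phi\circ D$. Integration by parts shows that a DO with values in top forms agrees, modulo exact forms, with exactly one linear map. This gives the comparison isomorphisms of \cite{Ye2}, and uniqueness gives the relations among them.

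We thereby dispense with the gluing, the auxiliary base changes and the separate treatment of inseparable residue extensions. We also do not need the structure theory of the ring of DOs, modules of principal parts, or the Zariski property of BCAs.

\subsection{The results}
We outline the theorems here and state them in full where they are proved. They are Theorems 6.14, 7.4 and 8.6 of \cite{Ye2}.

\medskip\noindent
\textbf{Theorem \ref{thm:dual}} (Dual modules). Every morphism $\sigma:K\to A$ from a TLF gives an isomorphism
$\Psi_\sigma:\Dual_AM\to\Hom^{\cont}_K(M,\omega(K))$. These isomorphisms are related by residue maps and by a Taylor formula, and the relations characterize them.

\medskip\noindent
\textbf{Theorem \ref{thm:trace}} (Traces). Put $\K(A):=\Dual_AA$. A morphism $A\to B$ has a continuous trace $\K(B)\to\K(A)$, which identifies $\K(B)$ with $\Hom_A^{\cont}(B,\K(A))$. Traces respect composition and base change.

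\medskip\noindent
\textbf{Theorem \ref{thm:do}} (Dual operators). A continuous DO between modules with fine topologies has a dual, again a continuous DO. Its formation respects composition, base change and residue pairings.

\subsection{Earlier work}
The closest work is \cite{Ye2} itself, and we know of no other proof in this generality. We keep its formula for the trace in terms of the $\Psi_\sigma$, and its argument for Theorem \ref{thm:trace}(iv). That a change of coefficient field is given by DOs is also Yekutieli's observation; see \cite[\S1.4]{Ye1} and \cite{Ye4}.

Treating the class modulo total derivatives as an integral is an old device of the formal calculus of variations \cite{GD}. Its $\mathcal D$-module form appears in \cite{Sa} and \cite[\S2.1]{BD}, and Proposition \ref{prop:lin} adapts it to TLFs. Switala \cite{Sw} dualizes, by composition, DOs that are linear over a fixed coefficient field. Our description \eqref{eq:general} is modelled on Lyubeznik's account \cite{Ly} of that theory.

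Related constructions in other settings include Huang's traces for complete local rings \cite{Hg}, adjoint operators on smooth schemes \cite{JK}, and canonical dualizing complexes on $F$-finite schemes \cite{BBST}.

\subsection{Plan of the paper}\mbox{}

\noindent\textbf{Section 1}: definitions, and the facts quoted from \cite{Ye1}.

\noindent\textbf{Section 2}: the space $\HH(K)$ and integration by parts.

\noindent\textbf{Section 3}: dual modules.

\noindent\textbf{Section 4}: their behavior under intensifications.

\noindent\textbf{Section 5}: traces.

\noindent\textbf{Section 6}: dual operators.

\section{Recollections on TLFs and BCAs}

Throughout, $k$ is a discrete perfect field, and all maps are $k$-linear.

A \emph{semi-topological} (ST) ring or module has a linear topology for which multiplication is separately continuous. For an element $x$ of an $A$-module $M$, let $\rho_x:A\to M$ be $a\mapsto ax$. We call $M$ \emph{fine} if it has the finest linear topology making all $\rho_x$ continuous, and of \emph{finite type} if it is also finitely generated. An additive map out of a fine module is continuous as soon as its composites with the $\rho_x$ are. In particular linear maps from fine modules to ST modules are continuous. Quotients of fine modules are fine; an example is $M^{\sep}$, the quotient by the closure of $0$.

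A map $D:M\to N$ is a DO over $A$ of order $\le d$ if its $(d+1)$-fold commutators with elements of $A$ vanish. Then $D(\mathfrak a^{n+d}M)\subset\mathfrak a^nN$ for every ideal $\mathfrak a$.

For a ST ring $R$, the ring $R[[\ul z]]$ has the product topology and $R((s))$ is the direct limit of the $s^{-i}R[[s]]$. An $n$-dimensional \emph{TLF} is a ST field $K$ with discrete valuation rings $\OO_1,\dots,\OO_n$, isomorphic with these structures to
\[ F((\ul s))=F((s_n))\cdots((s_1)),\qquad \OO_i=F((s_{i+1},\dots,s_n))[[s_i]]. \]
Here $F$ is a discrete, finitely generated extension of $k$. Let $\kappa_i(K)$ be the residue field of $\OO_i$, and $\OO_{1,\dots,i}(K)\subset K$ the rank $i$ valuation ring with this residue field. For $i=0$ both mean $K$. A \emph{morphism} $K\to L$ of relative dimension $r=\dim L-\dim K$ is a continuous homomorphism into $\OO_{1,\dots,r}(L)$ such that $K\to\kappa_r(L)$ is finite and respects the valuations. The top component $\omega(K)$ of the separated de Rham algebra $\Omega^{\bullet,\sep}_{K/k}$ is a fine $K$-module of rank one.

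A \emph{local BCA} is a ST local ring $(A,\m)$ whose residue field $L$ is a TLF, and which admits a strict surjection
\[ \pi:P=L[[z_1,\dots,z_l]]\to A \]
inducing the identity on $L$. We fix $\pi$ and put $\tau_0:=\pi|_L$. A \emph{morphism} $(A,\m)\to(B,\n)$ is a continuous homomorphism such that $A\to B/\n$ lands in $\OO_{1,\dots,r}(B/\n)$ and induces a finite morphism $A/\m\to\kappa_r(B/\n)$. Here $r=\dim B/\n-\dim A/\m$.

Thus a continuous homomorphism $\sigma:K\to A$ from a TLF is a morphism exactly when its reduction $\bar\sigma:K\to L$ is one. It is a \emph{pseudo coefficient field} if $\bar\sigma$ is finite, and a \emph{coefficient field} if $\bar\sigma$ is the identity.

Finite products of local BCAs are called BCAs, with morphisms defined factor by factor. Modules and DOs decompose along the factors, because DOs commute with idempotents. So we carry out the constructions in the local case and extend them by direct sums.

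\begin{lem}\label{lem:top}
Let $A$ be a local BCA and $K$ a TLF.
\begin{enumerate}
\item[(a)] On an $\m$-power torsion module, the fine topologies over $A$ and over $\tau_0(L)$ agree. Such a fine module is separated, and its submodules are fine.
\item[(b)] A finite type module $M$ is separated, and each of its open subgroups contains some $\m^nM$.
\item[(c)] Let $V_n$ be subspaces of a ST $K$-module $V$ such that each open subgroup contains one of them. Then a continuous $K$-linear map $V\to K$ kills some $V_n$.
\item[(d)] Let $\sigma,\sigma':K\to A$ be morphisms congruent modulo $\m$, let $M$ have finite length, and let $x\in M$. Then $e(\lambda):=\sigma'(\lambda)x$ is a DO over $K$, where $K$ acts on $M$ through $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $\rho_x\circ\pi$ factors through some $P/(\ul z)^n$, a finite product of copies of $L$. So the two topologies agree. On a fine $L$-module all linear functionals, and all projections onto subspaces, are continuous. This gives the other assertions.

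(b) Separatedness follows from (a) and Krull's intersection theorem. The second assertion holds for $P^r$, and $M$ is a quotient of some $P^r$.

(c) Some $V_n$ is mapped into a proper open subgroup of $K$. Its image is a proper subspace of $K$, hence zero.

(d) We have $[e,\mu]=(\sigma'(\mu)-\sigma(\mu))e$, and $\m$ acts nilpotently.
\end{proof}

A continuous homomorphism $R\to\hat R$ is \emph{topologically \'etale} if continuous derivations from $R$ to separated ST $\hat R$-modules extend uniquely to continuous derivations of $\hat R$. We quote the following from \cite{Ye1}.

\begin{enumerate}
\item[(Y1)] (Thm.~1.5.11, Cor.~1.5.19.) Let $R\to\hat R$ be topologically \'etale, $M$ a ST $R$-module and $W$ a separated ST $\hat R$-module. A continuous DO $E:M\to W$ extends uniquely to a continuous DO $\hat E:\hat R\otimes_RM\to W$ over $\hat R$. If $\ul u$ is a separating transcendence basis of $F/k$, then $k[\ul u,\ul s,\ul z]\to F((\ul s))[[\ul z]]$ is topologically \'etale.

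\item[(Y2)] (Cor.~2.1.19.) Let $K\to L$ be a morphism of TLFs of relative dimension $r$. For $i\le r$ let $c_i\in\OO_{1,\dots,i}(L)$ lift a uniformizer of $\OO_i$. Then the morphism extends to a finite morphism $K((s_1,\dots,s_r))\to L$ with $s_i\mapsto c_i$.

\item[(Y3)] (Thms.~2.4.3, 2.4.22.) A morphism $g:K\to L$ has a functorial, continuous, $K$-linear residue map $\Res_g=\Res_{L/K}:\Omega^{\bullet,\sep}_{L/k}\to\Omega^{\bullet-r,\sep}_{K/k}$. It commutes with $\dd$ up to sign. For an isomorphism $g$ it is the map induced by $g^{-1}$, and for $L=K((s))$ it takes the coefficient of $\dd s/s$. The pairing $(a,\alpha)\mapsto\Res_g(a\alpha)$ induces a bijection $\omega(L)\to\Hom_K^{\cont}(L,\omega(K))$.

\item[(Y4)] (Prop.~2.1.13, Thm.~2.1.14, \S2.3.) In characteristic $p$ one has $\Omega^{1,\sep}_{K/k}=\Omega^1_{K/k}$. For $q=p^e$, give $K^q$ the TLF structure transported by Frobenius. Then $K^q\to K$ is a finite morphism, and its residue map is the iterated Cartier operator. That is, for a $p$-basis $\ul t$ and $0\le J_i<q$, it sends $\ul t^J\dd t_1\wedge\dots\wedge\dd t_n$ to $\dd(t_1^q)\wedge\dots\wedge\dd(t_n^q)$ if all $J_i=q-1$, and to $0$ otherwise.

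\item[(Y5)] (Thm.~2.4.23.) Let $K\to\hat K$ be a topologically \'etale homomorphism of TLFs which is finitely ramified, i.e.\ $K^\times$ has image of finite index in the value group of $\hat K$. Let $K((\ul s))\to L$ be a finite morphism. Then $L\otimes_{K((\ul s))}\hat K((\ul s))$ is a product of TLFs $\hat L_j$, and $\Res_{L/K}\alpha=\sum_j\Res_{\hat L_j/\hat K}\alpha$ in $\omega(\hat K)$ for all $\alpha\in\omega(L)$.
\end{enumerate}
The last fact is used only for Theorem \ref{thm:trace}(ii).

Let $R$ be a TLF or a power series ring over one. We call $\ul t=(t_1,\dots,t_n)$ \emph{coordinates} if $k[\ul t]\to R$ is topologically \'etale. By (Y1) coordinates exist, and the divided derivatives $\partial^I:\ul t^J\mapsto\binom JI\ul t^{J-I}$ extend to continuous DOs of $R$. They satisfy the Leibniz rule
\begin{equation}\label{eq:leibniz}
\partial^I(ab)=\sum_{J\le I}\partial^J(a)\,\partial^{I-J}(b).
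\end{equation}
Every continuous DO $E$ from $R$ to a separated ST module $W$ is a finite sum
\begin{equation}\label{eq:taylor}
E(a)=\sum_I\partial^I(a)\,y_I,\qquad y_I\in W.
\end{equation}
Indeed, both formulas hold on $k[\ul t]$ (see \cite[\S16.11]{EGA}), and they pass to $R$ by the uniqueness in (Y1), one variable at a time.

If $R=K$ is a field, the $\dd t_i$ are a basis of $\Omega^{1,\sep}_{K/k}$; so in characteristic $p$ coordinates form a $p$-basis. We write $\dd\ul t:=\dd t_1\wedge\dots\wedge\dd t_n$ and $\partial^I(a\,\dd\ul t):=\partial^I(a)\,\dd\ul t$.

\begin{lem}\label{lem:lift}
A morphism $\sigma:K\to A$ from a TLF to a local BCA extends to a pseudo coefficient field $\tau:K((\ul s))\to A$.
\end{lem}

\begin{proof}
Extend $\bar\sigma$ to a finite morphism $g:K((\ul s))\to L$ by (Y2). Choose coordinates $\ul t$ of $K$ as in (Y1), so that $(\ul t,\ul s)$ are coordinates of $K((\ul s))$. Put $\epsilon_i:=\sigma(t_i)-\tau_0g(t_i)\in\m$ and
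\[ \tau(a):=\sum_I\tau_0g(\partial^Ia)\,\ul\epsilon^I, \]
differentiating in $\ul t$ only. This lifts $g$. It is a ring homomorphism by \eqref{eq:leibniz}, and is continuous by Lemma \ref{lem:top}(b). The maps $\tau|_K$ and $\sigma$ agree on $k[\ul t]$, and modulo each $\m^n$ they are continuous DOs by Lemma \ref{lem:top}(d). By (Y1) they are equal.
\end{proof}

\section{Integration over TLFs}

\begin{dfn}
Let $K$ be a TLF. In characteristic $0$, a form in $\omega(K)$ is \emph{exact} if it lies in the image of $\dd$. In characteristic $p$, it is \emph{exact} if $\Res_{K/K^q}$ kills it for all large $q=p^e$. Let
\[ \tint_K:\omega(K)\to\HH(K) \]
be the projection to the quotient by the $k$-subspace of exact forms.
\end{dfn}

For a map $E$ with values in $\omega(K)$, we abbreviate $\tint_K\circ E$ to $\tint_KE$.

\begin{lem}\label{lem:H}\mbox{}
\begin{enumerate}
\item[(a)] In any coordinates, $\tint_K\partial^I=0$ for $I\ne0$.
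\item[(b)] For a morphism $g:K\to L$, the residue induces a map $\Res_g:\HH(L)\to\HH(K)$.
\item[(c)] $\HH(K)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic $0$ the exact forms are the sums of forms $(\partial a/\partial t_i)\,\dd\ul t$, which gives (a). Part (b) follows from (Y3). For (c), take a morphism $k(\ul u)\to K$, with $\ul u$ a transcendence basis of the last residue field. Its residue map on top forms is nonzero by (Y3), hence onto. So by (b) we may assume $K=k(\ul u)$. Then $\dd\ul u/\prod u_i$ is not exact, since the monomial $\prod u_i^{-1}$ does not occur in a partial derivative of an iterated Laurent series.

In characteristic $p$, take $q>|I|$. Then $\partial^I$ is $K^q$-linear, and it lowers some exponent of every basis monomial $\ul t^J$, $0\le J_i<q$, that it does not kill. So (Y4) gives (a). Part (b) follows from
\[ \Res_{K/K^q}\circ\Res_{L/K}=\Res_{L^q/K^q}\circ\Res_{L/L^q}. \]
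Finally, by (Y4) no $\Res_{K/K^q}$ kills $\dd\ul t/\prod t_i$.
\end{proof}

\begin{prop}[Integration by parts]\label{prop:lin}
Let $V$ be a ST $K$-module.
\begin{enumerate}
\item[(a)] A $K$-linear map $\psi:V\to\omega(K)$ is determined by $\tint_K\psi$.
\item[(b)] In given coordinates, a continuous DO $E:V\to\omega(K)$ is a finite sum $\sum_I\partial^I\circ\psi_I$, with $\psi_I:V\to\omega(K)$ continuous and $K$-linear.
\end{enumerate}
Consequently $\tint_KE=\tint_K\psi$ for exactly one $K$-linear map $\psi$, namely the continuous map $\psi_0$.
\end{prop}

\begin{proof}
(a) A nonzero $\psi$ is surjective, and $\HH(K)\ne0$.

(b) We use induction on the order $d$ of $E$, the case $d=0$ being trivial. The commutator $[\cdots[E,a_1],\dots,a_d]$ is a continuous linear map. Its value at a given element of $V$ is symmetric in the $a_i$ and is a continuous derivation in each. It is therefore determined by the cases where all $a_i$ are coordinates. For $|I|=d$ let $\psi_I$ be the commutator in which $t_i$ occurs $I_i$ times. By \eqref{eq:leibniz}, $[\partial^I,t_i]=\partial^{I-e_i}$, read as $0$ if $I_i=0$. Hence $\sum_{|I|=d}\partial^I\circ\psi_I$ has the same $d$-fold commutators as $E$, and the difference has order $<d$.

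The last assertion follows from Lemma \ref{lem:H}(a).
\end{proof}

Let $D:K\to K$ be a continuous DO and $\alpha\in\omega(K)$. Applying the proposition to $a\mapsto D(a)\alpha$, we get a unique form $\alpha*D$ such that
\begin{equation}\label{eq:adjoint}
\tint_KD(a)\,\alpha=\tint_Ka\,(\alpha*D)\qquad\text{for all }a\in K.
\end{equation}
By uniqueness this is a right action. For $I\neq0$, integrating \eqref{eq:leibniz} gives $\sum_{J\le I}(\partial^{I-J}\alpha)*\partial^J=0$. By induction on $|I|$, the maps $\alpha\mapsto\alpha*\partial^I$ are continuous.

\begin{rem}
This is the action of \cite[\S5]{Ye2}, which is characterized there by three rules. Scalars act by multiplication. A derivation $\partial$ acts as minus the Lie derivative $\mathrm L_\partial$. In characteristic $p$, an operator of order $<q$ acts as its adjoint for the pairing $\Res_{K/K^q}(a\alpha)$. Each rule produces a solution of \eqref{eq:adjoint}. For the first and third this is immediate, and for the second it follows from $\partial(a)\alpha+a\,\mathrm L_\partial\alpha=\dd\,\iota_\partial(a\alpha)$.
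\end{rem}

\section{Dual Modules}

In this section $A$ is a local BCA with residue field $L$. Until Theorem \ref{thm:dual} is proved, all modules are of finite type.

\begin{dfn}
Let $\Dual_AM$ be the set of maps $\tint_LE:M\to\HH(L)$, where $E:M\to\omega(L)$ is a continuous DO over $A$. For a morphism $\sigma:K\to A$ from a TLF, let $\Dual_\sigma M:=\Hom^{\cont}_K(M,\omega(K))$. Both are $A$-modules by $(a\phi)(x):=\phi(ax)$, and we give them the fine topology.
\end{dfn}

If $D:M\to N$ is a continuous DO and $\phi\in\Dual_AN$, then clearly $\phi\circ D\in\Dual_AM$.

\begin{lem}\label{lem:do}
Let $\tau:L\to A$ be a coefficient field. A continuous map $M\to\omega(L)$ which is a DO over $\tau(L)$ is a DO over $A$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:lin}(b) it suffices to treat an $L$-linear map $\psi$. By Lemma \ref{lem:top}(b,c) it kills some $\m^{n+1}M$. Then $[\psi,a]=\psi\circ(a-\tau(\bar a))$ is $L$-linear and kills $\m^nM$. Now use induction on $n$.
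\end{proof}

\begin{prop}\label{prop:psi}
For every morphism $\sigma:K\to A$ from a TLF, the equation
\begin{equation}\label{eq:psi}
\tint_K\Psi_\sigma(\phi)=\Res_{\bar\sigma}\circ\,\phi
\end{equation}
defines an isomorphism of ST $A$-modules $\Psi_\sigma=\Psi_\sigma^M:\Dual_AM\to\Dual_\sigma M$, natural in $M$.
\end{prop}

\begin{proof}
If $\phi=\tint_LE$, then $\Res_{\bar\sigma}\circ E$ is a continuous DO over $K$. So \eqref{eq:psi} has a unique solution, by Proposition \ref{prop:lin}. Uniqueness makes $\Psi_\sigma$ additive and natural, hence $A$-linear. As the topologies are fine, only bijectivity remains.

If $\sigma$ is a coefficient field, then $\psi\mapsto\tint_L\psi$ is an inverse, by Lemma \ref{lem:do}. Taking $\sigma=\tau_0$ and using Lemma \ref{lem:top}(a), we see that $\Dual_A\cong\Hom_L(-,\omega(L))$ on modules of finite length. On these modules $\Dual_A$ is thus exact and preserves length.

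Now let $\sigma$ be arbitrary. By Lemma \ref{lem:top}(b,c), each of the two duals of $M$ is the union of the duals of the $M/\m^nM$. So we may assume that $M$ has finite length. Since $\Dual_A$ is exact and $\Dual_\sigma$ is left exact, the snake lemma reduces us to $M=L$. In that case $\Dual_AL\cong\omega(L)$, and $\Psi_\sigma$ sends $\alpha$ to $a\mapsto\Res_{\bar\sigma}(a\alpha)$. This is bijective by (Y3).
\end{proof}

\begin{cor}\label{cor:free}
If $\sigma:K\to A$ is a pseudo coefficient field and $M$ has finite length, then $M\cong K^r$ as a ST $K$-module, for some $r$.
\end{cor}

\begin{proof}
The modules $\Dual_\sigma M$ and $M$ have equal length, hence equal $K$-dimension. So every $K$-linear functional on $M$ is continuous.
\end{proof}

We turn to the Taylor formula. Let $\sigma,\sigma':K\to A$ be pseudo coefficient fields with $\bar\sigma=\bar\sigma'$, and let $D:M\to N$ be a continuous DO of order $\le d$. Choose \emph{filtered bases} $(x_i)$ of $M$ and $(y_j)$ of $N$. These are sequences of nondecreasing $\m$-adic order whose symbols form $K$-bases of the associated graded modules. Define $D_{ij}:K\to K$ by the $\m$-adic expansion
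\[ D(\sigma'(\lambda)x_i)=\sum_j\sigma(D_{ij}(\lambda))\,y_j. \]
For large $n$ the map $D_{ij}$ factors as $K\to M/\m^{n+d}M\to N/\m^nN\to K$. So it is a continuous DO, by Lemma \ref{lem:top}(d) and Corollary \ref{cor:free}.

\begin{prop}\label{prop:matrix}
Let $\phi\in\Dual_AN$, $\psi:=\Psi_\sigma(\phi)$ and $\psi':=\Psi_{\sigma'}(\phi\circ D)$. Then
\begin{equation}\label{eq:matrix}
\psi'\Bigl(\sum_i\sigma'(\lambda_i)x_i\Bigr)=\sum_{i,j}\lambda_i\,\bigl(\psi(y_j)*D_{ij}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Since $\bar\sigma=\bar\sigma'$, equation \eqref{eq:psi} gives $\tint_K\psi'=\tint_K\psi\circ D$. Hence for all $\lambda\in K$,
\[ \tint_K\lambda\,\psi'(x_i)=\tint_K\sum_jD_{ij}(\lambda)\,\psi(y_j)=\tint_K\lambda\sum_j\psi(y_j)*D_{ij}. \]
By Proposition \ref{prop:lin}(a), $\psi'(x_i)=\sum_j\psi(y_j)*D_{ij}$. Only finitely many terms matter, because $\psi$ and $\psi'$ factor through quotients of finite length.
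\end{proof}

Following \cite{Ye2}, the map $\psi\mapsto\psi'$ given by formula \eqref{eq:matrix} is denoted $\Psi^M_{\sigma,\sigma'}$ when $D$ is the identity and $(x_i)=(y_i)$. It is denoted $\Dual_\sigma(D)$ when $\sigma'=\sigma$. By the proposition, neither map depends on the bases.

\begin{thm}[Dual Modules]\label{thm:dual}
Let $A$ be a local BCA and $M$ a finite type ST $A$-module. The ST module $\Dual_AM$ and the isomorphisms $\Psi^M_\sigma:\Dual_AM\to\Dual_\sigma M$, indexed by all morphisms $\sigma:K\to A$ from TLFs, have the following properties.
\begin{enumerate}
\item[(i)] $\Psi^M_{\sigma\circ g}(\phi)=\Res_g\circ\,\Psi^M_\sigma(\phi)$ for every morphism of TLFs $g:K'\to K$.
\item[(ii)] $\Psi^M_{\sigma'}=\Psi^M_{\sigma,\sigma'}\circ\Psi^M_\sigma$ whenever $\sigma,\sigma'$ are pseudo coefficient fields congruent modulo $\m$.
\end{enumerate}
These properties determine the module and the isomorphisms, up to a unique isomorphism.
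\end{thm}

\begin{proof}
Both sides of (i) solve \eqref{eq:psi} for $\sigma\circ g$. Property (ii) is Proposition \ref{prop:matrix} with $D=1$.

For uniqueness we show that $\Psi_{\tau_0}$ determines every $\Psi_\sigma$. Extend $\sigma$ to a pseudo coefficient field $\tau$ by Lemma \ref{lem:lift}. Then (i) determines $\Psi_{\tau_0\circ\bar\tau}$, next (ii) determines $\Psi_\tau$, and finally (i) determines $\Psi_\sigma$.
\end{proof}

Put $\K(A):=\Dual_AA$. It is an $\m$-power torsion module. For $\sigma:K\to A$ define the $K$-linear map
\[ \Res_{A/K}:\K(A)\to\omega(K),\qquad\chi\mapsto\Psi_\sigma(\chi)(1). \]
When $A=K$ it identifies $\K(K)$ with $\omega(K)$.

Composition with $\pi$ identifies $\K(A)$ with the set of $\chi\in\K(P)$ that vanish on $\Ker\pi$. Indeed, for such $\chi$ the corresponding $L$-linear map $\psi:P\to\omega(L)$ vanishes on $\Ker\pi$ too, by Proposition \ref{prop:lin}(a). Recording the values $\psi(\ul z^J)$, we obtain from Lemma \ref{lem:top}(a) a topological embedding
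\begin{equation}\label{eq:embed}
\K(A)\hookrightarrow\K(P)\cong\bigoplus\nolimits_J\omega(L),
\end{equation}
where the sum is a fine $L$-module.

For an arbitrary ST module $M$ one sets $\Dual_AM:=\Hom^{\cont}_A(M,\K(A))$, with the topology of pointwise convergence. Since $\K(A)$ is separated, $M$ and $M^{\sep}$ have the same dual. If $M$ is fine, we identify a homomorphism $\Phi$ with the map $\phi(x):=\Phi(x)(1)$. Then $\Phi(x)=\phi\circ\rho_x$, and
\begin{equation}\label{eq:general}
\Dual_AM=\{\phi\in\Hom_k(M,\HH(L))\mid\phi\circ\rho_x\in\K(A)\text{ for all }x\in M\}.
\end{equation}
The \emph{residue pairing} $\langle x,\phi\rangle_{A/K}:=\Res_{A/K}(\phi\circ\rho_x)$ is $K$-linear in $x$. By \eqref{eq:psi},
\begin{equation}\label{eq:pairing}
\tint_K\langle x,\phi\rangle_{A/K}=\Res_{\bar\sigma}\phi(x).
\end{equation}

For $M$ of finite type the two definitions of $\Dual_AM$ agree. One inclusion is clear. Conversely, any $\phi$ in \eqref{eq:general} equals $\tint_L\langle-,\phi\rangle_{A/L}$, and this pairing, formed with $\tau_0$, is continuous by Lemma \ref{lem:top}(a). Evaluation at generators of $M$ embeds the dual topologically in some $\K(A)^r$, so by the same lemma its topology is fine.

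\section{Intensifications}

An \emph{intensification} $v:A\to\hat A$ is a continuous homomorphism of BCAs which is flat, topologically \'etale and finitely ramified on residue fields, and under which the radical of $A$ generates that of $\hat A$. Working with one factor of $\hat A$ at a time, we assume both rings local. Write $\hat M:=\hat A\otimes_AM$.

The map of residue fields $L\to\hat L$ is topologically \'etale. Indeed, a continuous derivation from $L$ to a separated ST $\hat L$-module is a derivation of $A$, and its unique extension to $\hat A$ kills $\m\hat A$. So coordinates of $L$ are coordinates of $\hat L$, and the inclusion $\omega(L)\subset\omega(\hat L)$ commutes with the $\partial^I$. By (Y1), a continuous DO $E:M\to\omega(L)$ has a unique extension $\hat E:\hat M\to\omega(\hat L)$.

\begin{prop}\label{prop:q}
For $M$ of finite type, $q_v(\tint_LE):=\tint_{\hat L}\hat E$ is a well defined map $\Dual_AM\to\Dual_{\hat A}\hat M$. For every continuous DO $D$ between finite type modules,
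\[ q_v(\phi\circ D)=q_v(\phi)\circ\hat D. \]
In particular $q_v$ is $A$-linear, hence continuous.
\end{prop}

\begin{proof}
Suppose $\tint_LE=0$. Proposition \ref{prop:lin}, applied over $\tau_0(L)$, gives $E=\sum_{I\ne0}\partial^I\circ\psi_I$. The $\psi_I$ are DOs over $A$ by Lemma \ref{lem:do}. Thus $\hat E=\sum_{I\ne0}\partial^I\circ\hat\psi_I$, and $\tint_{\hat L}\hat E=0$. The formula holds because $\hat E\circ\hat D$ extends $E\circ D$.
\end{proof}

For general $M$, let $q_v^M:\Dual_AM\to\Dual_{\hat A}\hat M$ be induced by $q_v:\K(A)\to\K(\hat A)$. In the notation of \eqref{eq:general},
\begin{equation}\label{eq:q}
q_v^M(\phi)\circ\rho_{1\otimes x}=q_v(\phi\circ\rho_x).
\end{equation}
This is natural for linear maps, and by the proposition it agrees with $q_v$ on finite type modules.

\begin{rem}
These are the maps of \cite[Prop.~7.2]{Ye2}. There one takes compatible coefficient fields $\sigma,\hat\sigma$, and lets $\Psi_{\hat\sigma}(q_v\phi)$ be the continuous $\hat L$-linear extension of $\psi=\Psi_\sigma(\phi)$. By Lemma \ref{lem:do} that extension is a DO over $\hat A$, so it equals $\hat\psi$.
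\end{rem}

The next theorem mentions the \emph{base change squares} of \cite[\S3]{Ye2}, so we recall what they are. Let $f:A\to B$ be a morphism and $v:A\to\hat A$ an intensification, all three rings being local. Take compatible coefficient fields $\sigma:K\to A$ and $\hat\sigma:\hat K\to\hat A$, and a finite morphism $K((\ul s))[[\ul z]]\to B$ extending $f\sigma$. The square consists of the BCA
\begin{equation}\label{eq:square}
\hat B=B\otimes^{(\wedge)}_A\hat A:=B\otimes_{K((\ul s))[[\ul z]]}\hat K((\ul s))[[\ul z]],
\end{equation}
the intensification $w:B\to\hat B$, and a $\hat K$-linear morphism $\hat f:\hat A\to\hat B$ with $\hat fv=wf$. Such a square occurs below only as a datum in the statement; none of our proofs requires constructing one.

\section{Traces}

We need two lemmas. The first shows that the trace is independent of choices, and the second that it is continuous.

\begin{lem}\label{lem:homotopy}
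Let $L$ be an $n$-dimensional TLF, $\p$ the maximal ideal of $\OO_{1,\dots,n}(L)$, and $K=k(\ul u)$ a discrete rational function field. If two morphisms $g,g':K\to L$ are congruent modulo $\p$, then $\Res_g=\Res_{g'}$ as maps $\HH(L)\to\HH(K)$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. A morphism $K\to L$ amounts to a lifting to $\OO_{1,\dots,n}(L)$ of a transcendence basis of $\kappa_n(L)/k$. So we can pass from $g$ to $g'$ by changing one $g(u_i)$ at a time. An element of $\p$ either lifts a uniformizer of $\OO_n$ or is a sum of two such lifts. We may therefore assume that $g'(u_1)=g(u_1)+c$, where $c$ lifts a uniformizer, and that $g'(u_i)=g(u_i)$ for $i>1$.

By (Y2), $g$ extends to a morphism $K((s))\to L$ with $s\mapsto c$, and $g'$ also factors through it. This reduces us to $L=K((s))$, with $g$ the inclusion and $g'=\theta g$. Here $\theta$ is the automorphism $u_1\mapsto u_1+s$ fixing the other variables. For $\alpha=\sum_ia_is^i\,\dd s\wedge\dd\ul u$, Taylor's formula gives
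\[ \Res_{g'}\alpha=\Res_g(\theta^{-1}\alpha)=\sum_{j\ge0}(-1)^j\,\partial^{(j,0,\dots,0)}(a_{-1-j})\,\dd\ul u. \]
The sum is finite. The term $j=0$ is $\Res_g\alpha$, and the other terms are exact.
\end{proof}

\begin{lem}\label{lem:baire}
Let $K$ be a TLF. A $K$-linear map $h:K((s_1,\dots,s_r))\to\bigoplus_{j\in\mathbb N}K$ with continuous components $h_j$ is continuous for the fine topology on the target.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Put $K':=K((s_2,\dots,s_r))$. It suffices to treat the restriction of $h$ to $V=s_1^{-i}K'[[s_1]]$. By Lemma \ref{lem:top}(c) each $h_j$ kills some $s_1^nV$. So the subgroups $\bigcap_{j\ge m}\Ker(h_j|_V)$ are closed for the $s_1$-adic metric, which is complete. Their union is $V$, so by Baire's theorem one of them is open for this metric. As only finitely many components remain, $h$ kills some $s_1^nV$. Now $V/s_1^nV\cong(K')^n$, and the induction hypothesis applies.
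\end{proof}

\begin{thm}[Traces]\label{thm:trace}
There is exactly one way to assign to each morphism of BCAs $f:A\to B$ a continuous $A$-linear map $\Tr_f=\Tr_{B/A}:\K(B)\to\K(A)$ so that the following hold.
\begin{enumerate}
\item[(i)] $\Tr_{C/A}=\Tr_{B/A}\circ\Tr_{C/B}$ for morphisms $A\to B\to C$.
\item[(ii)] $q_v\circ\Tr_{B/A}=\Tr_{\hat B/\hat A}\circ\,q_w$ for every base change square \eqref{eq:square}.
\item[(iii)] $\Tr_{B/A}=\Res_{B/A}$ when $A$ is a field.
\item[(iv)] Sending $\chi$ to $b\mapsto\Tr_{B/A}(b\chi)$ is a bijection $\K(B)\to\Hom_A^{\cont}(B,\K(A))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(A,\m)$ and $(B,\n)$ be local, with residue fields $K$ and $L$. Let $\tau_0:K\to A$ be the fixed coefficient field.

\medskip\noindent\emph{Construction.}
For a morphism $\sigma$ from a TLF to $A$ and $\chi\in\K(B)$, put $T_\sigma(\chi):=\Psi_\sigma^{-1}(\Psi_{f\sigma}(\chi)\circ f)$. The map $T_\sigma$ is $A$-linear. By Propositions \ref{prop:lin}(a) and \ref{prop:psi}, $T_\sigma(\chi)$ is the only $\xi\in\K(A)$ satisfying
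\begin{equation}\label{eq:trace}
\Res_{\bar\sigma}\circ\,\xi=\Res_{\overline{f\sigma}}\circ\,\chi\circ f.
\end{equation}
Applying $\Res_g$ to this equation shows that $T_{\sigma g}=T_\sigma$ for every morphism of TLFs $g$. Choose $g$ with source of the form $k(\ul u)$. The morphisms $\sigma g$ and $\tau_0\bar\sigma g$ are congruent modulo $\m$, and $A\to L$ maps $\m$ into $\p$ by the definition of a morphism. By Lemma \ref{lem:homotopy} they give the same equation \eqref{eq:trace}. Hence
\[ T_\sigma=T_{\sigma g}=T_{\tau_0\bar\sigma g}=T_{\tau_0}. \]
Call this common map $\Tr_f$. Using $\sigma$ for $A$ and $f\sigma$ for $B$ gives (i), and $\sigma=1$ gives (iii).

\medskip\noindent\emph{Continuity.}
Since $\K(B)$ is fine, it suffices to show that $b\mapsto\Tr_f(b\chi)$ is continuous for each $\chi$. This map is $K$-linear and factors through some $B/\n^i$. By Lemma \ref{lem:lift} and Corollary \ref{cor:free}, $B/\n^i$ is a finite product of copies of $K((\ul s))$, as a ST $K$-module. Under the embedding \eqref{eq:embed} the map has the continuous components $b\mapsto\Psi_{f\tau_0}(\chi)(f\pi(\ul z^J)\,b)$. So Lemma \ref{lem:baire} applies.

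\medskip\noindent\emph{Uniqueness and property} (iv).
An $A$-linear map into $\K(A)$ is determined by its composite with $\Res_{A/K}$, because $\Res_{A/K}(a\xi)=\Psi_{\tau_0}(\xi)(a)$. Properties (i) and (iii) force $\Res_{A/K}\circ\Tr_f=\Res_{B/K}$, so the trace is unique. Likewise, the second arrow in
\[ \K(B)\to\Hom^{\cont}_A(B,\K(A))\to\Hom_K^{\cont}(B,\omega(K)) \]
is injective. The composite is the bijection $\Psi_{f\tau_0}$, and (iv) follows.

\medskip\noindent\emph{Property} (ii).
Use the coefficient fields $\sigma,\hat\sigma$ of \eqref{eq:square}. The residue fields $\hat L_j$ of $\hat B$ are the factors of $L\otimes_{K((\ul s))}\hat K((\ul s))$. Write $\chi=\tint_LE$, let $\hat E_j:\hat B\to\omega(\hat L_j)$ extend $E$, and put
\[ G:=\Res_{L/K}\circ E\circ f,\qquad G':=\sum_j\Res_{\hat L_j/\hat K}\circ\hat E_j\circ\hat f. \]
By Lemma \ref{lem:do} these are continuous DOs over $A$ and $\hat A$ respectively. By \eqref{eq:trace}, $\Tr_f\chi=\tint_KG$ and $\Tr_{\hat f}(q_w\chi)=\tint_{\hat K}G'$. Fact (Y5) says that $G'$ extends $G$. Thus $G'=\hat G$, which is (ii).
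\end{proof}

\section{Dual Operators}

\begin{thm}[Dual Operators]\label{thm:do}
There is exactly one way to assign to each continuous DO $D:M\to N$ between fine modules over a BCA $A$ a map $\Dual_A(D):\Dual_AN\to\Dual_AM$ so that the following hold.
\begin{enumerate}
\item[(i)] $\Dual_A(D)$ is a continuous DO over $A$, of order at most that of $D$.
\item[(ii)] $\Dual_A(E\circ D)=\Dual_A(D)\circ\Dual_A(E)$ for composable operators.
\item[(iii)] For $A$-linear $D$, it is the map $\Hom^{\cont}_A(D,\K(A))$.
\item[(iv)] $\Dual_{\hat A}(\hat D)\circ q_v^N=q_v^M\circ\Dual_A(D)$ for every intensification $v:A\to\hat A$, where $\hat D:\hat M^{\sep}\to\hat N^{\sep}$ extends $D$.
\item[(v)] If $D$ is $K$-linear for a morphism $\sigma:K\to A$ from a TLF, then $\langle Dx,\phi\rangle_{A/K}=\langle x,\Dual_A(D)\phi\rangle_{A/K}$.
\item[(vi)] If $A$ is local, $M$ and $N$ are of finite type, and $\sigma$ is a pseudo coefficient field, then $\Psi_\sigma^M\circ\Dual_A(D)=\Dual_\sigma(D)\circ\Psi_\sigma^N$.
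\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $A$ is local and $N$ is separated. For the uniqueness assertion, the first reduction is justified by (iv) for the projections onto local factors, and the second by (ii) and (iii). In terms of \eqref{eq:general}, define
\[ \Dual_A(D)(\phi):=\phi\circ D. \]

Fix $x\in M$. We must show that $\phi D\rho_x$ lies in $\K(A)$ and depends continuously on $\phi$. Take coordinates $(\ul t,\ul z)$ on $P=L[[\ul z]]$, with $\ul t$ coordinates of $L$. By \eqref{eq:taylor} there are finitely many $y_I\in N$ such that
\begin{equation}\label{eq:Dx}
D(\pi(a)x)=\sum_I\pi(\partial^Ia)\,y_I\qquad(a\in P).
\end{equation}
Therefore
\[ \phi D\rho_x\pi=\sum_I(\phi\rho_{y_I}\pi)\circ\partial^I. \]
The right side lies in $\K(P)$ and the left side kills $\Ker\pi$, so $\phi D\rho_x\in\K(A)$.

By \eqref{eq:embed}, continuity in $\phi$ follows once $\chi\mapsto\chi\circ\partial^I$ is continuous on $\K(P)=\bigoplus_J\omega(L)$. Write $I=(I',I'')$ according to $(\ul t,\ul z)$. By \eqref{eq:adjoint}, this map sends $\alpha$ in the summand $J$ to $\binom{J+I''}{I''}\,\alpha*\partial^{I'}$ in the summand $J+I''$. It is continuous on each summand, hence continuous.

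The identity $[\Dual_A(D),a]=-\Dual_A([D,a])$ bounds the order and completes (i). Properties (ii) and (iii) are immediate, and (vi) is Proposition \ref{prop:matrix}. The two sides of (v) are $K$-linear in $x$ and have the same integral by \eqref{eq:pairing}. So they are equal, by Proposition \ref{prop:lin}(a).

It remains to prove (iv) and uniqueness. Give $N':=\sum_IAy_I$ the fine topology and let $h:N'\to N$ be the inclusion. By \eqref{eq:Dx} we have $D\rho_x=hD'$, where $D':A\to N'$ is a continuous DO between finite type modules. By (Y1), $\hat D\rho_{1\otimes x}=\hat h\hat D'$. Proposition \ref{prop:q} and \eqref{eq:q} now give
\[ q_v^N(\phi)\,\hat D\rho_{1\otimes x}=q_v(\phi h)\,\hat D'=q_v(\phi hD')=q_v^M(\phi D)\,\rho_{1\otimes x}. \]
The elements $1\otimes x$ generate $\hat M$, so (iv) follows.

Finally, any assignment as in the theorem satisfies
\[ \Dual_A(\rho_x)\circ\Dual_A(D)=\Dual_A(D')\circ\Dual_A(h). \]
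The right side is prescribed by (vi) and (iii), and $\Dual_A(\rho_x)$ is evaluation at $x$. As $x$ is arbitrary, $\Dual_A(D)$ is determined.
\end{proof}

\begin{thebibliography}{BBST}

\bibitem[BBST]{BBST} B.~Bhatt, M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-finite schemes have a dualizing complex}, arXiv:2604.20005.

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral Algebras}, Amer. Math. Soc. Colloq. Publ. \textbf{51}, 2004.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[GD]{GD} I.~M.~Gelfand and L.~A.~Dikii, \emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}, Russian Math. Surveys \textbf{30} (1975).

\bibitem[Hg]{Hg} I-C.~Huang, \emph{Pseudofunctors on modules with zero dimensional support}, Mem. Amer. Math. Soc. \textbf{114} (1995).

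\bibitem[JK+]{JK} C.~Ji, C.~Kothari, O.~Li, S.~Makarova, S.~Sahai and S.~Venkatesh, \emph{Duality of differential operators and algebraic de Rham cohomology}, arXiv:2409.14322.

\bibitem[Ly]{Ly} G.~Lyubeznik, \emph{On Switala's Matlis duality for $\mathcal D$-modules}, arXiv:1705.00021.

\bibitem[Sa]{Sa} M.~Saito, \emph{Induced $\mathcal D$-modules and differential complexes}, Bull. Soc. Math. France \textbf{117} (1989).

\bibitem[Sw]{Sw} N.~Switala, \emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic zero}, Compositio Math. \textbf{153} (2017); arXiv:1603.09743.

\bibitem[Ye1]{Ye1} A.~Yekutieli, \emph{An Explicit Construction of the Grothendieck Residue Complex} (with an appendix by P.~Sastry), Ast\'erisque \textbf{208} (1992).

\bibitem[Ye2]{Ye2} A.~Yekutieli, \emph{Traces and differential operators over Beilinson completion algebras}, Compositio Math. \textbf{99} (1995); arXiv:alg-geom/9502024.

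\bibitem[Ye3]{Ye3} A.~Yekutieli, \emph{Residues and differential operators on schemes}, Duke Math. J. \textbf{95} (1998); arXiv:alg-geom/9602011.

\bibitem[Ye4]{Ye4} A.~Yekutieli, \emph{Local Beilinson--Tate operators}, Algebra Number Theory \textbf{9} (2015); arXiv:1406.6502.

\end{thebibliography}

\end{document}
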